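\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem*{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand\CC{{\mathbb C}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\Qbar{\overline{\mathbb Q}}
\newcommand\uM{\underline M}
\newcommand\dfn{\bf}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\conv{conv}

\begin{document}
\pagestyle{plain}

\title{Schubert problems with one solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Knutson asked whether a Schubert problem on the flag manifold $GL_n/B$
  with exactly one solution can always be solved {\em synthetically}, by
  taking sums and intersections of the given subspaces. We show that it
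  can, in polynomially many steps, by a construction that keeps working
  when all dimensions are multiplied by $k$. In particular the rigidity
  of Littlewood-Richardson numbers equal to one (Fulton's conjecture)
  extends from Grassmannians to flag manifolds. We also show that a
  Schubert number is one exactly when the solutions are the maximizers
  of a supermodular function on chains of subspaces.
\end{abstract}

\maketitle

\section{Background on Schubert problems with one solution}
\label{sec:intro}

For $w\in S_n$ put $r_w(i,j) := \#\{a\leq i : w(a)>n-j\}$. Given a flag
$E$ in $\CC^n$, the flags $F$ with
$$ \dim (F_i\cap E_j)\geq r_w(i,j) \qquad \hbox{for all } i,j $$
form a Schubert variety of codimension $l(w)$. A {\dfn Schubert problem}
is a triple $P=(u,v,w)$ whose lengths add up to $\binom n2$. Its
{\dfn solutions} are the flags satisfying these three conditions with
respect to three general flags $E^1,E^2,E^3$. The number $c_P$ of
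solutions is the {\dfn Schubert number} of $P$.

In \cite{Kn}, Knutson introduced {\em descent-cycling}, a move on Schubert
problems that preserves $c_P$. For $n\leq 5$ it carries every problem
with $c_P\neq 0$ to the trivial problem $(id,id,w_0)$, though this is no
longer so at $n=6$. Undoing the moves expresses the solution by
{\dfn lattice words}, i.e.\ by sums and intersections of the subspaces
$E^s_j$. He called $P$ {\dfn partially synthetic} if some solution is
given by lattice words and {\dfn fully synthetic} if all are, and asked
whether $c_P=1$ is enough to make $P$ synthetic.

We will answer this, and characterize the problems with $c_P=1$ in
several other ways. The {\dfn inflation} $P^{(k)}$ is the problem obtained
by multiplying every dimension in sight by $k$. Its flags, given and
unknown, lie in $\CC^{nk}$ and have $\dim F_i=ki$, and its conditions are
$\dim(F_i\cap E^1_j)\geq k\,r_u(i,j)$ and likewise for $v,w$. These are
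the Schubert conditions obtained by replacing each $1$ in a permutation
matrix by a $k\times k$ identity block. Lengths get multiplied by $k^2$,
as does the dimension of the flag manifold, so $P^{(k)}$ again has
finitely many solutions.

\begin{Theorem}\label{thm:main}
  For a Schubert problem $P$ on $GL_n/B$ the following are equivalent.
  \begin{enumerate}
  \item $c_P=1$.
  \item $P$ is partially synthetic.
  \item Every inflation $P^{(k)}$ has exactly one solution.
  \item There is one list of lattice words which, for every $k$, gives
    the unique solution of $P^{(k)}$. It can be evaluated using
    $n^{O(1)}$ sums and intersections.
  \item There are integers $p^s_{ij}\geq 0$ and $q_i$ such that, among
    all chains $G_1\subseteq\cdots\subseteq G_{n-1}$ of subspaces of
    $\CC^n$ of arbitrary dimensions, the maximizers of
    $$ \Phi(G) := \sum_{s,i,j} p^s_{ij}\dim(G_i\cap E^s_j)
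       -\sum_i q_i\dim G_i $$
    are exactly the solutions of $P$.
  \end{enumerate}
\end{Theorem}

\begin{Corollary}
  Every Schubert problem with $c_P=1$ is fully synthetic, and so is every
  partially synthetic problem.
\end{Corollary}

The arrays $\big(\dim G_i\cap E^s_j\big)$ that occur in (5) are those for
which a certain product of three Schubert classes on a partial flag
manifold is nonzero, by Kleiman's theorem \cite{Kl}. So (5) says that the
Schubert numbers equal to one can be read off from a knowledge of which
products {\em vanish}: they are the vertices of a polyhedron.

\begin{Example}
  The solution of $(132,213,213)$ is found in \cite{Kn} to be
  $F_1=E^2_2\cap E^3_2$, $F_2=E^1_1+F_1$. The same words solve every
  inflation. For $\Phi$ one can take
  \begin{multline*}
    3\dim(G_1\cap E^2_2)+3\dim(G_1\cap E^3_2)-4\dim G_1 \\
    +2\dim(G_2\cap E^1_1)-\dim G_2,
  \end{multline*}
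  which is $2$ at $F$ and at most $1$ elsewhere.
\end{Example}

For Grassmannians most of theorem \ref{thm:main} is known. There
(1)$\Rightarrow$(3) follows from Fulton's conjecture, proved by Knutson,
Tao and Woodward \cite{KTW}, reproved by Belkale \cite{B} and Ressayre
\cite{R}, and extended to quivers in \cite{DW}. Bercovici, Collins,
Dykema, Li and Timotin \cite{BCDLT} built lattice words for the solution
out of the combinatorics of the Littlewood-Richardson rule. Fei \cite{F}
related unique subrepresentations of a general quiver representation to
vertices of polytopes. For other homogeneous spaces, Belkale, Kumar and
Ressayre \cite{BKR} proved a different generalization of Fulton's
conjecture, which concerns spaces of invariants, and their argument is
the source of our lemma \ref{lem:const}. (Inflation is not the rescaling
of Lehmer codes studied in \cite{PR}, for which even saturation fails.)

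Two things are missing on a flag manifold. There is no
Littlewood-Richardson rule to build words from, and the relevant algebra
is no longer hereditary, so its modules can have obstructed deformations.
Our main point is that the obstructions vanish just where we need them
to. We do not obtain a combinatorial rule for general Schubert numbers.

We should also say where the difficulty in (4) lies. As Knutson
anticipated, Galois theory makes a unique solution a rational function
of the given flags, and von Staudt's constructions then produce some
lattice words. But that argument gives no polynomial bound on their
length, and they might depend on the commutativity of $\CC$, in which
case they would fail at $k=2$.

In section \ref{sec:modules} we turn flags into modules. In section
\ref{sec:peel} we show that a unique solution is built out of rigid
layers. From this we deduce (3) and (5) in section \ref{sec:inflate},
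and (4) in section \ref{sec:ruler}.

\section{Flags as modules}\label{sec:modules}

Let $Q$ be a finite quiver without oriented cycles, and fix $m\geq1$.
By a {\dfn module} we mean a sequence $X=(X^1\to\cdots\to X^m)$ of complex
representations of $Q$. These are the modules over the tensor product of
two path algebras, which has global dimension at most $2$. The Euler form
$\langle X,X'\rangle=\sum_p(-1)^p\dim\Ext^p(X,X')$ is bilinear in the
dimension vectors, and we write $\langle\,,\rangle_Q$ for the Euler form
of $Q$. Call $X$ a {\dfn chain} if its maps $X^i\to X^{i+1}$ are
injective, and {\dfn rigid} if $\Ext^1(X,X)=0$.

For a representation $N$ of $Q$ and an interval $I\subseteq[1,m]$, let
$N_I$ be the module with $N$ in the positions $I$, joined by identity
maps, and $0$ elsewhere. Put $\uM:=M_{[1,m]}$. A submodule of $\uM$ is
then a flag of subrepresentations of $M$. (This device appears in
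\cite{W}.)

\begin{Lemma}\label{lem:hom}
  Chains have projective dimension at most $1$, and quotients of $\uM$
  have injective dimension at most $1$. If $U\subseteq\uM$ and
  $N_i:=U^i/U^{i-1}$, where $U^0=0$ and $U^{m+1}=M$, then
  $$ \langle U,\uM/U\rangle=\sum_{i<j}\langle N_i,N_j\rangle_Q. $$
\end{Lemma}

\begin{proof}
  The exact functor $X\mapsto X^i$ has the exact left adjoint
  $N\mapsto N_{[i,m]}$ and the exact right adjoint $N\mapsto N_{[1,i]}$.
  Hence $\Ext^p(N_{[i,m]},X)=\Ext^p_Q(N,X^i)$ and
  $\Ext^p(X,N_{[1,i]})=\Ext^p_Q(X^i,N)$, and both vanish for $p\geq2$.
  A chain $U$ is filtered by the modules $(U^i/U^{i-1})_{[i,m]}$. A module
  with surjective maps is filtered by modules of the form $N_{[1,i]}$.
  All three statements follow.
\end{proof}

Fix a dimension vector $\alpha$ for $Q$, and let $Y=\Rep(Q,\alpha)$, with
its action of $G=\prod_x GL(\alpha_x)$. Fix a flag of $m$ subspaces in
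each $\CC^{\alpha_x}$, and let $\beta$ record their dimensions. Let
$H\leq G$ be the stabilizer of these flags, and $W\subseteq Y$ the linear
space of representations preserving them. Each $z\in W$ gives a submodule
$A(z)\subseteq\underline z$ of dimension $\beta$, with quotient $C(z)$.
The variety $Z=G\times_H W$ is smooth and irreducible, and
$$ f:Z\to Y $$
is a projective map, defined over $\QQ$, whose fiber over $M$ consists of
the submodules of $\uM$ of dimension $\beta$.

For $z,z'\in W$ define
\begin{equation}\label{eq:d}
  d(z,z'):\mathfrak g/\mathfrak h\to Y/W,\qquad
  \phi\mapsto \phi z-z'\phi.
\end{equation}
An element of $\mathfrak g/\mathfrak h$ is a compatible system of linear
maps $A(z)^i\to C(z')^i$, so the kernel of $d(z,z')$ is
$\Hom(A(z),C(z'))$. The map $d(z,z)$ is the differential of $f$, taken
modulo $W$. Counting blocks and using lemma \ref{lem:hom},
$$ \dim Z-\dim Y=\dim\mathfrak g/\mathfrak h-\dim Y/W
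   =\langle A(z),C(z)\rangle. $$
So at a point $(M,U)$ of $Z$, the kernel and cokernel of $df$ have the
dimensions of $\Hom(U,\uM/U)$ and $\Ext^1(U,\uM/U)$.

Call $M$ {\dfn generic} if its entries are algebraically independent over
$\Qbar$. All generic points are conjugate under $\Aut(\CC/\Qbar)$. Call a
submodule of $\uM$ {\dfn solitary} if no other submodule has the same
dimension vector. The next lemma is the flag version of an argument of
Schofield \cite{S}.

\begin{Lemma}\label{lem:generic}
  Let $M$ be generic, and $U$ {\em any} submodule of $\uM$. Then
  $\Ext^1(U,\uM/U)=0$. Moreover, $U$ is solitary if and only if
  $\Hom(U,\uM/U)=0$ and $U$ is defined over $\Qbar(M)$. In that case the
  corresponding map $f$ is birational.
\end{Lemma}

\begin{proof}
  By generic smoothness $M$ is a regular value of $f$. This gives the
  vanishing of $\Ext^1$, and shows that the fiber is smooth of dimension
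  $\dim\Hom(U,\uM/U)$. When that dimension is $0$, the irreducibility of
  $Z$ makes the fiber a single Galois orbit over $\Qbar(M)$.
\end{proof}

To apply this to Schubert calculus, let $Q$ be the star with three arms
of $n-1$ vertices each, with all arrows pointing toward the center. Let
$m=n-1$, and let $\alpha$ be $1,2,\ldots,n-1$ along each arm and $n$ at the
center. A generic $M$ is then a triple of flags $E^1,E^2,E^3$. Given
$P=(u,v,w)$, let $\beta^i$ be $i$ at the center, and $r_u(i,j)$, $r_v(i,j)$,
$r_w(i,j)$ at the $j$th vertices of the three arms.

A submodule of dimension $\beta$ gives a solution of $P$, by looking at
the center. Conversely, by \cite{Kl} each solution lies in the three open
Schubert cells, where the rank inequalities are equalities. So it comes
from exactly one submodule, made of the spaces $F_i$ and $F_i\cap E^s_j$.
Thus
$$ c_P=\#\{U\subseteq\uM : \dim U=\beta\}. $$
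The inflation $P^{(k)}$ corresponds in the same way to $k\alpha$ and
$k\beta$.

\section{Peeling off a rigid layer}\label{sec:peel}

In this section $Q$ is arbitrary again. Our goal is the following.

\begin{Proposition}\label{prop:peel}
  Let $M$ be generic and $A\subseteq\uM$ a nonzero solitary submodule.
  Then there is a solitary submodule $B\subsetneq A$ such that $A/B$ is
  rigid and $\Hom(B,\uM/A)=0$.
\end{Proposition}

We need two standard facts about the scheme of modules of a given
dimension vector (see \cite{G}).
\begin{itemize}
\item The normal space to the orbit of $X$ is $\Ext^1(X,X)$. In particular
  the orbit of a rigid module is open.
\item The scheme is smooth at $X$ if $\Ext^2(X,X)=0$.
\end{itemize}
We also use King's theory of stability \cite{Ki}. Let $\sigma$ be an
integral linear form on dimension vectors. A module $X$ is
{\dfn semistable} if $\sigma(X)=0$ and $\sigma(U)\geq0$ for all submodules
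$U$. It is {\dfn stable} if moreover $X\neq 0$ and the inequality is strict
for $0\neq U\neq X$. Both conditions are open. The semistable modules
form an abelian category whose simple objects are the stable ones, so
each has a well-defined list of {\dfn stable factors}.

Let $\chi_\sigma$ be the character of the base change group given by the
product of the determinants, with the coefficients of $\sigma$ as
exponents. King shows that the points of the GIT quotient for
$\chi_\sigma$ correspond to lists of stable factors. So if two semistable
modules $X,X'$ of the same dimension vector have different stable
factors, then there are semi-invariant polynomials $s,s'$, of the same
weight $\chi_\sigma^N$, with $s(X)s'(X')\neq s'(X)s(X')$.

\begin{Lemma}\label{lem:const}
  Let $M$ be generic and $A\subseteq\uM$ solitary of dimension $\beta$.
  Put $C=\uM/A$ and $\sigma=\langle\,\cdot\,,C\rangle$. Then
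  $\sigma(U)=\dim\Hom(U,C)$ for all $U\subseteq A$, and $A$ is
  semistable. Every semistable chain of dimension $\beta$ has the same
  stable factors as $A$.
\end{Lemma}

\begin{proof}
  By lemma \ref{lem:generic}, $\Hom(A,C)=\Ext^1(A,C)=0$. Since $C$ has
  injective dimension at most $1$, $\Ext^1(U,C)$ is a quotient of
  $\Ext^1(A,C)$. This proves the first two statements.

  The map (\ref{eq:d}) is square; let $J(z,z')$ be its determinant. Then
  $J(z,z)$ vanishes exactly where $f$ fails to be \'etale. For
  $g,g'\in H$, the substitution $\phi\mapsto g'\phi g^{-1}$ shows that
  $$ J(g\cdot z,\,g'\cdot z')=\chi(g)\,\chi'(g')\,J(z,z') $$
  for two characters $\chi,\chi'$ of $H$. Here $\chi(g)$ is the
  determinant of right multiplication by $g^{-1}$ on $Y/W$, divided by
  the same on $\mathfrak g/\mathfrak h$.

  Let $S_x$ be the simple representation of $Q$ at the vertex $x$. The
  determinant of $g$ on the $i$th graded piece at $x$ occurs in $\chi(g)$
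  with exponent
  $$ \dim C^i_x-\sum_{x\to y}\dim C^i_y=\langle S_x,C^i\rangle_Q
     =\sigma\big((S_x)_{[i,m]}\big). $$
  So $\chi$ is the restriction of $\chi_\sigma$. A semi-invariant of
  weight $\chi_\sigma^N$ therefore pulls back, along $z\mapsto A(z)$, to a
  polynomial $s$ on $W$ of weight $\chi^N$.

  Now we follow \cite{BKR,R}. Pick $z_0$ with $J(z_0,z_0)\neq0$, and
  consider
  $$ h(z):=s(z)\,J(z_0,z)^N\big/J(z,z)^N. $$
  This is $H$-invariant, so it defines a $G$-invariant rational function
  on $Z$, regular wherever $f$ is \'etale. Since $f$ is projective and
  birational and $Y$ is smooth, $f$ is an isomorphism over the complement
  of a set of codimension at least $2$. Hence $h$ is a $G$-invariant
  polynomial on $Y$. As $Q$ has no oriented cycles, $h$ is constant.

  So all such pullbacks $s$ are proportional. Every chain of dimension
  $\beta$ is isomorphic to some $A(z)$, so by King's theorem the
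  semistable ones all have the same stable factors.
\end{proof}

\begin{Lemma}\label{lem:lift}
  Let $A$ be a chain, $A\to T$ a surjection, and $(T_t)$ a family of
  modules over a smooth curve with $T_0=T$. Then near $t=0$ there is a
  family $(A_t)$ with $A_0=A$ such that $A_t$ surjects onto $T_t$.
\end{Lemma}

\begin{proof}
  Write $A=\Pi_0/\Pi_1$ with $\Pi_0,\Pi_1$ projective. The spaces
  $\Hom(\Pi_0,T_t)$ form a vector bundle, so $\Pi_0\to T$ extends to a
  family of surjections $\Pi_0\to T_t$, with kernels $K_t$. For the same
  reason the inclusion $\Pi_1\to K_0$ extends to a family of injections
  $\Pi_1\to K_t$. Let $A_t$ be the cokernel of $\Pi_1\to K_t\to\Pi_0$.
\end{proof}

\begin{Lemma}\label{lem:integer}
  A rigid module $L$ of total dimension $D$ is isomorphic to one whose
  matrices have integer entries between $0$ and $D^2$.
\end{Lemma}

\begin{proof}
  At each vertex $x$, the sequence $L_x=(L^1_x\to\cdots\to L^m_x)$ is a
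  direct sum of intervals, so we may write it with $0/1$ matrices. The
  remaining data form a point of the vector space
  $R=\bigoplus_{x\to y}\Hom(L_x,L_y)$. This space has a basis of $0/1$
  matrices with disjoint supports.

  The group $\prod_x\Aut(L_x)$ acts on $R$, and the orbit of $L$ is open.
  A point $X\in R$ lies in this orbit as soon as
  $\dim\End(X)\leq\dim\End(L)$. That is guaranteed by the nonvanishing of
  a suitable minor, which is a nonzero polynomial on $R$ of degree at most
  $D^2$. Such a polynomial does not vanish on the whole grid
  $\{0,\ldots,D^2\}^{\dim R}$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:peel}]
  Keep the notation of lemma \ref{lem:const}, and choose a stable
  quotient $T$ of $A$. Consider the semistable submodules $B\subseteq A$
  such that all stable factors of $A/B$ are isomorphic to $T$. Take a
  minimal one, and put $L=A/B$. Then $L\neq0$.

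  By minimality $\Hom(B,T)=0$. So $\Hom(B,X)=0$ whenever $X$ is filtered
  by copies of $T$, in particular for $X=L$. Also $\Hom(B,C)=0$, because
  $\sigma(B)=0$. From the sequence
  $$ 0\to L\to\uM/B\to C\to0 $$
  we get $\Hom(B,\uM/B)=0$.

  {\em First, $T$ is unobstructed.} Lemma \ref{lem:generic}, applied to
  the submodule $B$, gives $\Ext^1(B,\uM/B)=0$. Since $\Hom(B,C)=0$, the
  sequence above gives $\Ext^1(B,L)=0$. Choose a copy of $T$ inside $L$.
  Since $\Hom(B,L/T)=0$, we get $\Ext^1(B,T)=0$ too. Now use the exact
  sequences
  \begin{gather*}
    \Ext^1(B,T)\to\Ext^2(L,T)\to\Ext^2(A,T), \\
    \Ext^2(L,T)\to\Ext^2(T,T)\to\Ext^3(L/T,T).
  \end{gather*}
  Both right-hand terms vanish, the first because $A$ is a chain. So
  $\Ext^2(T,T)=0$.

  {\em Second, $T$ is rigid.} Suppose not. The module scheme is smooth
  at $T$, so the orbit of $T$ has positive codimension in the component
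  through $T$. Stable modules have only scalar endomorphisms, so the same
  holds for every stable orbit in that component. Hence there is a curve
  $(T_t)$ through $T$ whose general member is stable and is not
  isomorphic to any of the finitely many stable factors of $A$.

  Lemma \ref{lem:lift} gives modules $A_t$ surjecting onto $T_t$. For $t$
  near $0$ these are semistable chains, as both conditions are open. So
  $T_t$ is a stable factor of $A_t$, contradicting lemma \ref{lem:const}.

  It follows that $L$ is a direct sum of copies of $T$, and is rigid.
  Moreover $B$ is the intersection of the kernels of all maps $A\to T$.
  By lemma \ref{lem:integer} we may take $T$ to be defined over $\QQ$, and
  $A$ is defined over $\Qbar(M)$. So $B$ is defined over $\Qbar(M)$, and
  it is solitary by lemma \ref{lem:generic}.
\end{proof}

\section{Inflation, and a variational interpretation}\label{sec:inflate}

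Let $A\subseteq\uM$ be solitary of dimension $\beta$, with $M$ generic.
Applying proposition \ref{prop:peel} repeatedly, we get solitary
submodules
$$ 0=B_0\subsetneq B_1\subsetneq\cdots\subsetneq B_\ell=A $$
with $\Hom(B_{j-1},\uM/B_j)=0$ and each $B_j/B_{j-1}$ rigid. Fix modules
$L_j\cong B_j/B_{j-1}$ with integer matrices, as in lemma
\ref{lem:integer}.

The {\dfn trace} of $L$ in $X$ is the sum of the images of all maps
$L\to X$. For any representation $M'$ of $Q$, define submodules
$t_j\subseteq\uM'$ by letting $t_0=0$, and letting $t_j/t_{j-1}$ be the
trace of $L_j$ in $\uM'/t_{j-1}$. Finding them is a matter of linear
algebra.

\begin{Theorem}\label{thm:trace}
  Let $k\geq1$, and let $M'$ be generic of dimension $k\alpha$. Then for
  each $j$,
  $$ t_j/t_{j-1}\cong L_j^{\oplus k} \qquad\hbox{and}\qquad
     \Hom(L_j,\uM'/t_j)=0. $$
  Moreover $t_\ell$ is the only submodule of $\uM'$ of dimension $k\beta$.
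\end{Theorem}

\begin{proof}
  At the point $M^{\oplus k}$, each submodule $B_j^{\oplus k}$ has no
  $\Hom$ or $\Ext^1$ to its quotient. So the corresponding map $f$ is
  \'etale there, and $B_j^{\oplus k}$ extends to a family of submodules
  $B'_j\subseteq\uM'$, for $M'$ in a small Euclidean neighborhood of
  $M^{\oplus k}$. This neighborhood contains generic points, and it is
  enough to treat one of them.

  By semicontinuity,
  $$ \Hom(B'_j,\uM'/B'_j)=0 \qquad\hbox{and}\qquad
     \Hom(B'_{j-1},\uM'/B'_j)=0. $$
  The second equation forces $B'_{j-1}\subseteq B'_j$. The quotient
  $B'_j/B'_{j-1}$ is a small deformation of the rigid module
  $L_j^{\oplus k}$, so is isomorphic to it. In particular $L_j$ is a
  quotient of $B'_j$, and the first equation gives
  $\Hom(L_j,\uM'/B'_j)=0$.

  Hence $B'_j/B'_{j-1}$ is the trace of $L_j$ in $\uM'/B'_{j-1}$, and by
  induction $B'_j=t_j$. Since the $L_j$ are defined over $\QQ$, the
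  submodule $t_\ell$ is defined over $\QQ(M')$. It is solitary by lemma
  \ref{lem:generic}.
\end{proof}

For the star quiver, this is the implication (1)$\Rightarrow$(3) of theorem
\ref{thm:main}, and the converse is the case $k=1$. Next we treat (5).

\begin{proof}[Proof that {\rm (1)} and {\rm (5)} are equivalent]
  Assume (5). Because the $p^s_{ij}$ are nonnegative,
  $$ \Phi(G\cap G')+\Phi(G+G')\geq\Phi(G)+\Phi(G'). $$
  So the intersection of two maximizers is a maximizer, hence a complete
  flag, and the two are equal. A maximizer exists, so $c_P=1$.

  Now assume (1), and let $F$ be the solution. We claim that $F^{\oplus k}$
  is the only flag satisfying the conditions of $P^{(k)}$ with respect to
  the {\em special} flags $(E^s)^{\oplus k}$.

  The variety of all quadruples (three flags, and a fourth satisfying
  $P^{(k)}$) is irreducible. By (3) it maps birationally and projectively
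  onto the smooth variety of triples of flags. So all fibers are
  connected, by Zariski's main theorem. The point $F^{\oplus k}$ lies in
  the three open cells, where flags correspond to submodules. It is
  isolated in its fiber because
  $\Hom(A^{\oplus k},(\uM/A)^{\oplus k})=0$. This proves the claim.

  Let the {\dfn table} of a chain $G$ be the array consisting of the
  numbers $\dim G_i$ and $\dim(G_i\cap E^s_j)$ for $j<n$. Let $S$ be the
  finite set of all tables, which is the same for all general flags. Let
  $\rho\in S$ be the table of $F$. Let $K$ be the cone of nonnegative
  arrays that vanish in the entries $\dim G_i$.

  Suppose $\rho\in\conv(S\setminus\{\rho\})-K$. Clearing denominators, we
  find chains $G^1,\ldots,G^k$, none with table $\rho$, whose tables add up
  to an element of $k\rho+K$. Then $G^1\oplus\cdots\oplus G^k$ satisfies
  the conditions of $P^{(k)}$ for the flags $(E^s)^{\oplus k}$. By the
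  claim each $G^a$ equals $F$, a contradiction.

  So some integral linear form is larger at $\rho$ than anywhere on the
  polyhedron $\conv(S\setminus\{\rho\})-K$. Being bounded above there, it
  is nonnegative on $K$. This form is the desired $\Phi$.
\end{proof}

\section{Ruler constructions}\label{sec:ruler}

Clearly (4)$\Rightarrow$(2). A solution given by lattice words is defined
over $\QQ(M)$, so (2)$\Rightarrow$(1) by lemma \ref{lem:generic}. It remains
to prove (1)$\Rightarrow$(4). For $n\leq2$ the solution is one of the given
flags, so assume $n\geq3$.

First we choose coordinates. Given three general flags for $P^{(k)}$, put
$V_a=E^1_a\cap E^2_{n+1-a}$. Then $\CC^{nk}=V_1\oplus\cdots\oplus V_n$, and
the projections give isomorphisms $e_a$ from $E^3_1\cong\CC^k$ to $V_a$.
The third flag is determined by the subspaces
\begin{equation}\label{eq:coords}
  E^3_b\cap E^2_{n+1-b}=\Big\{e_b y+\sum_{a>b}e_aX_{ab}\,y : y\in\CC^k\Big\}.
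\end{equation}
Here $X_{a1}=1$, and the other $X_{ab}$ are general $k\times k$ matrices.

By a {\dfn formula} we mean a straight-line program in noncommuting
variables $X_{ab}$, starting from $\pm1$ and using sums, products and
inverses, which never inverts zero when the variables are general
{\em scalars}. A formula is then also defined at general $k\times k$
matrices, for every $k$. Indeed its domain is open and contains some
tuples of scalar matrices.

\begin{Lemma}\label{lem:formula}
  If $c_P=1$, there are $n\times i$ matrices of formulas whose block
  columns span the subspaces $F_i$ of the solution of $P^{(k)}$, for all
  $k$ at once. Together they take $n^{O(1)}$ operations to compute.
\end{Lemma}

\begin{proof}
  Call a matrix of formulas {\dfn regular} if, for every $k$, its general
  rank in size $k$ is $k$ times its general rank in size $1$. Run Gaussian
  elimination on a regular matrix, using pivots that are nonzero in size
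  $1$. The block left over at the end vanishes in size $1$, and hence by
  regularity in every size. So we get formulas, valid in every size, for
  a basis of the kernel, a basis of the image, and the projection onto
  the cokernel. The cost is polynomial in the size of the matrix.

  In the coordinates (\ref{eq:coords}), the maps of $\uM'$ are matrices
  of formulas. Suppose inductively that the same is true of
  $\uM'/t_{j-1}$ and of the projection onto it. As $L_j$ has integer
  matrices, $\Hom(L_j,\uM'/t_{j-1})$ is the kernel of a matrix of
  formulas. By theorem \ref{thm:trace} this kernel has dimension
  $k\dim\End(L_j)$, so the matrix is regular.

  Evaluating these homomorphisms on a basis of $L_j$ gives, at each
  vertex and each position $i$, a matrix of formulas whose image is the
  trace $t_j/t_{j-1}$. It too is regular, since the trace is isomorphic to
  $L_j^{\oplus k}$. So we get formulas for $\uM'/t_j$ and the projection
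  onto it. Finally, $F_i$ is the kernel of the projection onto
  $\uM'/t_\ell$, in position $i$ at the center.

  There are $\ell\leq3n^3$ steps. All the matrices have polynomial size,
  and the entries of the $L_j$ are polynomially bounded by lemma
  \ref{lem:integer}.
\end{proof}

\begin{proof}[Proof that {\rm (1)} implies {\rm (4)}]
  We convert formulas into lattice words by the classical method of
  von Staudt, in the matrix form of \cite{vN}. For $a\neq b$ and a
  $k\times k$ matrix $x$, let
  $$ R_{ab}(x):=\{e_ay-e_bxy : y\in\CC^k\},\qquad
     V^{ab}:=\sum_{c\neq a,b}V_c. $$
  For distinct $a,b,c$ one checks directly that
  \begin{align*}
    R_{ac}(x'x)&=\big(R_{ab}(x)+R_{bc}(x')\big)\cap(V_a+V_c),\\
    R_{ab}(x+x')&=\Big(\big((R_{ab}(x)+V_c)\cap(R_{ac}(1)+V_b)\big)
                  +R_{cb}(x')\Big)\cap(V_a+V_b),\\
    R_{ab}(x^{-1})&=R_{ba}(x).
  \end{align*}
  The starting values are lattice words in the given flags:
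  \begin{align*}
    R_{ab}(-1)&=(E^3_1+V^{ab})\cap(V_a+V_b),\\
    R_{ba}(-X_{ab})&=\big((E^3_b\cap E^2_{n+1-b})+V^{ab}\big)\cap(V_a+V_b).
  \end{align*}
  Multiplying $-1$ by itself gives every $R_{ab}(1)$. Multiplying by $1$
  then lets us pass from any one $R_{ab}(x)$ to all the others. So for
  each formula $x$, every $R_{ab}(x)$ is given by a lattice word that
  does not depend on $k$. Each operation in $x$ costs polynomially many
  sums and intersections.

  Each column from lemma \ref{lem:formula} has an entry that is nonzero
  in size $1$, say the $b$th. Dividing on the right by that entry, we may
  assume the column has entries $x_a$ with $x_b=1$. Its span is then
  $$ \bigcap_{a\neq b}\big(R_{ba}(-x_a)+V^{ab}\big), $$
  and $F_i$ is a sum of $i$ such spans.
\end{proof}

This completes the proof of theorem \ref{thm:main}.

\section{Questions}

Knutson also asked whether every synthetic problem can be brought to
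$(id,id,w_0)$ by descent-cycling after stabilizing in $n$. We have not
addressed that. Proposition \ref{prop:peel} does supply a step that is
always available when $c_P=1$, but its intermediate objects are flags of
subrepresentations, which need not come from triples of permutations.

{\em Question.} Can the layers $L_j$ be read off from $(u,v,w)$ by a
simple combinatorial procedure? Our proof shows that they exist without
naming them.

{\em Question.} Can the lattice words be chosen to work in every
characteristic? Ours may divide by integers.

{\em Question.} Suppose $c_P=2$. Does $P^{(k)}$ always have $\binom{2k}k$
solutions, as the inflations of the problem of four lines do?

\begin{thebibliography}{BCDLT}

\bibitem[B]{B} P. Belkale, Geometric proof of a conjecture of Fulton,
  Adv. Math. 216 (2007), 346--357.

\bibitem[BKR]{BKR} P. Belkale, S. Kumar, N. Ressayre, A generalization of
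  Fulton's conjecture for arbitrary groups, Math. Ann. 354 (2012),
  401--425.

\bibitem[BCDLT]{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li,
  D. Timotin, Intersections of Schubert varieties and eigenvalue
  inequalities in an arbitrary finite factor, J. Funct. Anal. 258 (2010),
  1579--1627.

\bibitem[DW]{DW} H. Derksen, J. Weyman, The combinatorics of quiver
  representations, Ann. Inst. Fourier 61 (2011), 1061--1131.

\bibitem[F]{F} J. Fei, Combinatorics of $F$-polynomials, Int. Math. Res.
  Not. (2023).

\bibitem[G]{G} C. Geiss, Geometric methods in representation theory of
  finite dimensional algebras, CMS Conf. Proc. 19 (1996), 53--63.

\bibitem[Ki]{Ki} A. D. King, Moduli of representations of
  finite-dimensional algebras, Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Kl]{Kl} S. Kleiman, The transversality of a general translate,
  Compositio Math. 28 (1974), 287--297.

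\bibitem[Kn]{Kn} A. Knutson, Descent-cycling in Schubert calculus,
  Experiment. Math. 10 (2001), 345--353; arXiv:math/0009112.

\bibitem[KTW]{KTW} A. Knutson, T. Tao, C. Woodward, The honeycomb model of
  $GL_n(\CC)$ tensor products II, J. Amer. Math. Soc. 17 (2004), 19--48.

\bibitem[vN]{vN} J. von Neumann, {\em Continuous geometry}, Princeton
  University Press, 1960.

\bibitem[PR]{PR} I. Pak, C. Robichaux, Saturation property fails for
  Schubert coefficients, arXiv:2601.04182.

\bibitem[R]{R} N. Ressayre, A short geometric proof of a conjecture of
  Fulton, Enseign. Math. 57 (2011), 103--115.

\bibitem[S]{S} A. Schofield, General representations of quivers,
  Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem[W]{W} S. Wolf, A geometric version of BGP reflection functors,
  preprint, 2009.

\end{thebibliography}

\end{document}
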